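\documentclass[oneside,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{euscript}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\SH}{\EuScript{SH}}
\newcommand{\Syn}{\EuScript{S}\mathrm{yn}}
\newcommand{\St}{\EuScript{S}\mathrm{t}}
\newcommand{\Sp}{\EuScript{S}\mathrm{p}}
\newcommand{\Mod}{\EuScript{M}\mathrm{od}}
\newcommand{\cE}{\EuScript{E}}
\newcommand{\cH}{\EuScript{H}}
\newcommand{\cM}{\EuScript{M}}
\newcommand{\cP}{\EuScript{P}}
\newcommand{\cT}{\EuScript{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zl}{\mathbb{Z}_{\ell}}
\newcommand{\Fl}{\mathbb{F}_{\ell}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\SHe}{\mathrm{SH}(k)[1/e]}
\newcommand{\hnu}{\widehat{\nu}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
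\newcommand{\uEnd}{\underline{\mathrm{End}}}
\DeclareMathOperator{\cell}{cell}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\cofib}{cofib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\calclayout

\begin{document}

\title{Synthetic spectra and the motivic category of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an algebraically closed field, $\ell$-complete cellular motivic spectra are known to coincide with even synthetic spectra based on $\MU$. We extend this equivalence to the subcategory generated by the spheres and an arbitrary smooth projective curve. An object of this subcategory is the same as a synthetic spectrum together with a lift of the odd part of its special fibre along the Tate module of the Jacobian.

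For a supersingular elliptic curve the lift carries no information, and we obtain a symmetric monoidal embedding of all $\ell$-complete synthetic spectra, even or not, into motivic spectra. Both results are sharp: complex surfaces admit no description of this kind, and in characteristic zero the Tate sphere has no square root.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field and $\ell$ a prime invertible in $k$. Inside the $\infty$-category $\SH$ of $\ell$-complete motivic spectra over $k$ lies the subcategory $\SH^{\cell}$ generated by the spheres, and this subcategory can be described without any algebraic geometry. For $k=\CC$, Pstr\k{a}gowski \cite[Theorem 7.34]{Pst} constructed an equivalence
\begin{equation}\label{eq:old}
\SH^{\cell}\simeq \Syn^{ev}
\end{equation}
with the even part of the $\infty$-category $\Syn$ of $\ell$-complete synthetic spectra based on $\MU$. The same is now known for every $k$ as above \cite{BO, BBX}.

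Each side of \eqref{eq:old} leaves something out. The left side contains no curve of positive genus, and the right side contains no synthetic sphere of odd weight. We show that the two omissions match: curves supply the odd weights.

Informally, the middle part of a curve of genus $g$ behaves like a sum of $2g$ copies of the synthetic circle $\nu S^{1}$. The only trace of geometry is that a $2g\times 2g$ matrix need not come from an endomorphism of the Jacobian. This constraint turns out to be supported on the special fibre $\tau=0$ of the synthetic deformation, where it is a matter of linear algebra.

\subsection{Statement of results}

By a \emph{curve} we mean a smooth projective curve over $k$, which may be disconnected or empty. For a curve $C$, let $\SH_{C}\subseteq \SH$ be the localizing subcategory generated by the motivic spheres $\Sigma^{a,b}\one$ and the spectra $\Sigma^{a,b}\Sigma^{\infty}_{+}C$. Since $C$ may be disconnected, this covers any finite collection of connected curves at once.

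The $\infty$-category of $C\tau$-modules in $\Syn$ is the $\ell$-completion of Hovey's stable $\infty$-category of $\MU_{*}\MU$-comodules \cite[4.46, 4.53]{Pst}. It is the product of an even and an odd part, and we write $\St$ for the even part. The \emph{odd special fibre} is the functor
\[
q\colon \Syn\to\St,\qquad q(X)=(C\tau\otimes S^{-1,-1}\otimes X)^{ev}.
\]
It takes the synthetic analogue of a spectrum $Y$ to the completion of the comodule $\MU_{2*+1}Y$. A $\Zl$-algebra $R$ which is finite free as a module defines an algebra in $\St$, with trivial coaction, and we write $\Mod_{R}(\St)$ for its right modules.

\begin{thm}[\ref{thm:main}]\label{intro:main}
Let $C$ be a curve with Jacobian $J$. Let $V=T_{\ell}J$ be the Tate module, viewed as a left module over $R=\End(J)\otimes\Zl$. There is a pullback square of $\infty$-categories and cocontinuous functors
\[
\begin{tikzcd}[column sep=large]
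\SH_{C}\arrow[r,"F"]\arrow[d] & \Syn\arrow[d,"q"]\\
\Mod_{R}(\St)\arrow[r,"-\otimes_{R}V"] & \St
\end{tikzcd}
\]
in which $F$ is a lift of the \'etale realization.
\end{thm}

Thus an object of $\SH_{C}$ is a synthetic spectrum $X$, an $R$-module $M$ and an equivalence $M\otimes_{R}V\simeq q(X)$. If $C$ has genus zero, then $R=0$ and we recover \eqref{eq:old}. In general $\SH_{C}$ depends only on the pair $(R,V)$. Over $\CC$, it is therefore determined by the Hodge structure on $H_{1}(C;\Z)$.

In the course of the proof we compute all stable maps between curves. The suspension spectrum of a connected curve is built from $\one$, the Tate sphere $T=\Sigma^{2,1}\one$ and a middle piece $h(C)$, see Definition~\ref{def:h}.

\begin{prop}[\ref{cor:maps}]
Let $C,C'$ be curves of genus $g,g'$, and let $\rho$ be the rank of the group of homomorphisms between their Jacobians. Then
\[
[\Sigma^{a,b}h(C),h(C')]\cong(\pi_{a,b}\one)^{\oplus\rho}\oplus(\pi_{a,b+1}\one)^{\oplus(4gg'-\rho)}.
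\]
\end{prop}

The lower arrow in Theorem~\ref{intro:main} is a Morita equivalence when $R=\End(V)\neq0$, and this happens for supersingular curves. In positive characteristic, the word ``even'' can therefore be dropped from \eqref{eq:old}.

\begin{thm}[\ref{thm:ss}]\label{intro:ss}
Suppose that $k$ has positive characteristic, and let $E$ be a supersingular elliptic curve. Then $\SH_{E}$ is closed under tensor products and contains every product of curves with supersingular Jacobians. The functor $F$ is a symmetric monoidal equivalence
\[
\SH_{E}\simeq\Syn .
\]
\end{thm}

In particular, $T$ has a tensor square root, namely the object corresponding to $\nu S^{1}$. One would like to have Theorem~\ref{intro:ss} in characteristic zero, and Theorem~\ref{intro:main} in higher dimensions. Both extensions are false.

\begin{thm}[\ref{thm:noroot}, \ref{thm:surfaces}]\leavevmode
\begin{enumerate}
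\item If $k$ has characteristic zero, then $T$ has no tensor square root in $\SH$. Hence no monoidal functor $\Syn\to\SH$ takes $\nu S^{2}$ to $T$.
\item There is a smooth projective complex surface whose motivic suspensions generate a subcategory with an infinite group of maps between two compact objects. All such groups are finite in $\Syn$, $\St$ and $\Mod_{R}(\St)$.
\end{enumerate}
\end{thm}

We do not treat base fields which are not algebraically closed, nor the prime $\ell=\operatorname{char}k$. We also make no claim that $\SH_{C}$ is closed under tensor products for a general curve.

\subsection{Relation to earlier work}

A model for $\SH^{\cell}$ in terms of filtered spectra was found independently of \cite{Pst} by Gheorghe, Isaksen, Krause and Ricka \cite{GIKR}, and its special fibre was identified by Gheorghe, Wang and Xu \cite{GWX}. Later work has changed the base. Burklund, Hahn and Senger treat Artin--Tate objects over $\mathbb{R}$ \cite{BHS}, Bachmann, Burklund and Xu treat fields of small cohomological dimension \cite{BBX}, and Allen and Piessevaux treat actions of finite abelian groups \cite{AP}. Bachmann and Hopkins have recently computed the motivic stable stems at the characteristic \cite{BH}. These results concern spheres, possibly twisted by finite \'etale schemes or by orbits. To our knowledge, Theorem~\ref{intro:main} is the first topological model which includes curves of positive genus.

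The closest results on non-cellular objects are the following two. Bachmann, Kong, Wang and Xu describe the modules over the Chow truncation of the sphere in terms of pure $\MGL$-motives \cite{BKWX}. Haine and Pstr\k{a}gowski describe all motivic spectra as sheaves on a site of pure ones, and use this to construct a synthetic Betti realization \cite{HP}. Our functor $F$ is an \'etale version of theirs, and the arguments of \S\ref{sec:realization} are adapted from \cite{HP} and \cite[\S7]{Pst}. The new points are the gluing square, the identification of its lower row and the consequences above.

We compare motivic and topological homotopy groups by means of the slice tower, following Levine \cite{Lev14}. The range in which they agree for spheres is due to Gheorghe and Isaksen \cite{GI}. The idea that a supersingular elliptic curve provides half of a Tate twist is an old one in the theory of motives; see \cite{Ram, Jos}.

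\subsection{Organization of the paper}

In \S\ref{sec:finite} we prove a Hurewicz theorem and use it to compute the cellular approximations of curves. In \S\ref{sec:realization} we construct $F$ and show that it restricts to an equivalence \eqref{eq:old}. In \S\ref{sec:model} we prove Theorem~\ref{intro:main}. In \S\ref{sec:odd} we decide when the odd synthetic spheres are motivic, and in \S\ref{sec:surfaces} we discuss surfaces.

\subsection{Notation and conventions}

We write $e$ for the exponential characteristic of $k$ and fix an isomorphism $\Zl(1)\cong\Zl$. Objects, colimits and tensor products are $\ell$-complete, except where we explicitly work in the uncompleted category $\SHe$. We use the same symbol for an object and its completion, and abbreviate $\Sigma^{\infty}_{+}X$ to $X_{+}$. Mapping spectra are denoted by $\map$ and duals by $(-)^{\vee}$. If $M$ is a finite free $\Zl$-module, $M\otimes X$ is the sum of copies of $X$ indexed by a basis of $M$.

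We write $H$ for the motivic cohomology spectrum and put $H_{a,b}Y=\pi_{a,b}(H\otimes Y)$. Synthetic spheres are graded as in \cite{Pst}, so that $S^{t,w}=\Sigma^{t-w}\nu S^{w}$ and $\tau\colon S^{0,-1}\to S^{0,0}$. They generate $\Syn$, and those of even weight $w$ generate $\Syn^{ev}$ \cite[6.2, 6.3]{Pst}.

The inclusions $\SH^{\cell}\subseteq\SH$ and $\Syn^{ev}\subseteq\Syn$ have right adjoints, both denoted by $\cell$. These preserve colimits, since the spheres modulo $\ell$ are compact. They satisfy the \emph{projection formula}
\[
\cell(X)\otimes Y\simeq\cell(X\otimes Y)
\]
for cellular, respectively even, $Y$, since this is clear when $Y$ is a sphere.

\section{Homotopy of finite motivic spectra}\label{sec:finite}

In this section we collect the input from motivic homotopy theory. We then determine the cellular approximations of a curve and of a product of two curves.

\subsection{Realization and slices}

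By Bachmann's rigidity theorem \cite{Bac21}, \'etale localization defines a symmetric monoidal left adjoint $\Rea\colon\SH\to\Sp^{\wedge}_{\ell}$. Over $\CC$ one may use the Betti realization instead. We need the following standard properties; see \cite{Bac21, BEO} and \cite[\S1.4]{BBX}.
\begin{itemize}
\item[(R1)] We have $\Rea(T)\simeq S^{2}$. For smooth $X$, the spectrum $\Rea(X_{+})$ is connective and its homology is the \'etale homology of $X$.
\item[(R2)] We have $\Rea(\MGL)\simeq\MU$ and $\Rea(H)\simeq H\Zl$. The second equivalence induces the cycle class map on cohomology.
\item[(R3)] If $X$ is smooth of dimension $d$, the cycle class map
\[
H^{a}(X,\Z/\ell^{r}(b))\to H^{a}_{\text{\'et}}(X,\Z/\ell^{r})
\]
is an isomorphism for $b\geq d$. For $b=1$ it is an isomorphism when $a\leq1$, it is the injection of $\Pic(X)/\ell^{r}$ when $a=2$, and its source vanishes when $a>2$.
\end{itemize}
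The first part of (R3) follows from the Beilinson--Lichtenbaum theorem \cite{Voe} and the bound on the cohomological dimension of affine varieties. The second is Kummer theory. Motivic cohomology vanishes in negative weight, and in weight zero it is concentrated in degree zero.

Let $f_{n}$ denote the $n$-effective cover in $\SHe$. We write $I_{n}=f_{n}\one$ and $s_{n}=\cofib(I_{n+1}\to I_{n})$, so that $I_{0}=\one$. We use three facts about this tower.
\begin{itemize}
\item[(S1)] We have $s_{0}\simeq H$. For $n>0$, the completion of $s_{n}$ is a finite iterated extension of spectra $\Sigma^{a,n}H\Fl$ with $n\leq a\leq 2n-1$.
\item[(S2)] The spectrum $\Rea(I_{n})$ is $n$-connective.
\item[(S3)] Let $X$ be smooth and projective, and fix $a,b,m$. In $\SHe$, the map $\pi_{a,b}f_{n}X_{+}\to\pi_{a,b}f_{m}X_{+}$ is zero for $n\gg0$.
\end{itemize}
For (S1), recall from \cite[Theorem 2.12]{RSO} that $s_{n}$ is the sum over $s$ of the $\Sigma^{2n-s,n}$-suspensions of motivic cohomology with coefficients in $\Ext^{s,2n}_{\MU_{*}\MU}(\MU_{*},\MU_{*})[1/e]$. For $n>0$ these groups are finite, and they vanish unless $1\leq s\leq n$. For (S2), the spectrum $\Sigma^{-n,-n}I_{n}$ is the effective cover of a connective spectrum. It is therefore very effective \cite[Proposition 4]{Bac17}, and so has connective realization by (R1). Statement (S3) is Levine's convergence theorem \cite{Lev13}, which says that the slice filtration on each stalk of each homotopy sheaf of $f_{m}X_{+}$ is finite after inverting $e$.

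\subsection{A Hurewicz theorem}

\begin{defin}
An object of $\SH$ is \emph{finite} if it lies in the thick subcategory generated by the $\Sigma^{a,b}X_{+}$ with $X$ smooth and projective.
\end{defin}

Finite objects are dualizable and closed under tensor products.

\begin{lemma}\label{lem:convergence}
If $Y$ is finite, then $\varprojlim_{n}\map(\Sigma^{a,b}\one,I_{n}\otimes Y)=0$ for all $a,b$.
\end{lemma}

\begin{proof}
The objects with this property form a thick subcategory, so we may take $Y=X_{+}$ with $X$ smooth and projective of dimension $d$. Completion of spectra commutes with limits, so we may also work in $\SHe$.

The dual of $X_{+}$ is $(-d)$-effective. Hence $\cofib(I_{m}\to\one)\otimes X_{+}$ receives no non-zero maps from $(m+d)$-effective spectra, and $f_{n}(I_{m}\otimes X_{+})\simeq f_{n}X_{+}$ for $n\geq m+d$. Since $I_{n}\otimes X_{+}$ is $n$-effective, the transition map $I_{n}\otimes X_{+}\to I_{m}\otimes X_{+}$ factors through $f_{n}X_{+}\to f_{m+d}X_{+}$. By (S3), all the towers of homotopy groups are pro-zero.
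\end{proof}

\begin{prop}\label{prop:hurewicz}
Let $Y$ be finite, and suppose that $H_{a,*}Y=0$ for $a<m$. Then $\pi_{a,b}Y\to H_{a,b}Y$ is an isomorphism for $a\leq m$. In particular, $H_{*,*}Y=0$ implies $\pi_{*,*}Y=0$.
\end{prop}

\begin{proof}
By (S1), $\pi_{a,b}(s_{n}\otimes Y)=0$ for $a<m+n$. Thus the tower $\cofib(I_{n}\to I_{1})\otimes Y$ has eventually constant homotopy in each bidegree, and has no homotopy in degrees $a\leq m$. By Lemma~\ref{lem:convergence}, its limit has the homotopy groups of $I_{1}\otimes Y$. Now use the cofibre sequence $I_{1}\otimes Y\to Y\to H\otimes Y$.
\end{proof}

\subsection{Cellular approximations of curves}

\begin{defin}\label{def:h}
If $C$ is a connected curve, choose distinct points $x,y\in C$ and let $h(C)$ be the suspension spectrum of the pointed scheme $(C\setminus\{x\},y)$. For a general curve, let $h(C)$ be the sum of these spectra over the components.
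\end{defin}

For connected $C$, purity gives a cofibre sequence
\begin{equation}\label{eq:purity}
\one\oplus h(C)\to C_{+}\to T.
\end{equation}
Hence $h(C)$ is finite, and $\SH_{C}$ is generated by the spheres and the $\Sigma^{a,b}h(C)$. The dual $h(C)^{\vee}$ is also finite. Indeed, $C_{+}^{\vee}$ is the Thom spectrum of the negative tangent bundle, and this bundle is trivial away from finitely many points.

After tensoring with $\MGL$, the fundamental class of $C$ splits \eqref{eq:purity}, and the Thom isomorphism identifies $C_{+}^{\vee}$ with $T^{-1}\otimes C_{+}$. In particular, $H\otimes h(C)$ is the middle Chow--K\"unneth summand of the motive of $C$, and
\begin{equation}\label{eq:duality}
H\otimes h(C)^{\vee}\simeq H\otimes T^{-1}\otimes h(C).
\end{equation}

Let $h=h(C)$ and $h'=h(C')$, and let $J,J'$ and $V,V'$ be the corresponding Jacobians and Tate modules. The spectrum $\Rea(h)$ is bounded below and its homology is $V$, in degree one. Thus $\Rea(h)\simeq V\otimes S^{1}$.

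\begin{lemma}\label{lem:homology}
For $Y=\one,\ h,\ h^{\vee}$ and $h^{\vee}\otimes h'$, the realization map $H_{a,b}Y\to H_{a}(\Rea Y;\Zl)$ is injective. The groups $H_{a,b}Y$ vanish, except for
\begin{align*}
H_{0,b}\one&=\Zl &&(b\leq0),\\
H_{1,b}h&=V &&(b\leq0),\\
H_{-1,b}h^{\vee}&=V^{*} &&(b\leq-1),\\
H_{0,b}(h^{\vee}\otimes h')&=\Hom(V,V') &&(b\leq-1),\\
H_{0,0}(h^{\vee}\otimes h')&=\Hom(J,J')\otimes\Zl .
\end{align*}
The last group is a direct summand of $\Hom(V,V')$.
\end{lemma}

\begin{proof}
We compute with coefficients in $\Z/\ell^{r}$. The groups which appear are finite, so we can then pass to the limit. By \eqref{eq:duality}, the groups $H_{a,b}Y$ are the motivic cohomology groups
\[
H^{-a,-b}(\one),\qquad H^{2-a,1-b}(h),\qquad H^{-a,-b}(h),\qquad H^{2-a,1-b}(h\otimes h').
\]
These are summands of the cohomology of a point, of $C$ and of $C\times C'$. The last three vanish in weights $\leq0$. By (R3), all four agree with \'etale cohomology in weights at least the dimension.

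This leaves $h\otimes h'$ in weight one. Its \'etale cohomology lies in degree two. By (R3), its motivic cohomology is the corresponding summand of $\Pic(C\times C')/\ell^{r}$, which is the group $\Hom(J,J')/\ell^{r}$ of divisorial correspondences, and it injects into \'etale cohomology. Injectivity modulo $\ell$ gives the final claim.
\end{proof}

By Proposition~\ref{prop:hurewicz}, the group $\pi_{0,b}\one$ vanishes for $b>0$, and realization identifies it with $\Zl$ for $b\leq0$. We write $\theta\in\pi_{0,-1}\one$ for the element which realizes to $1$. This is the class usually called $\tau$ in motivic homotopy theory.

\begin{prop}\label{prop:cell}
Let $\Lambda=\Hom(J,J')\otimes\Zl$, and let $Q$ be a complement of $\Lambda$ in $\Hom(V,V')$. There are equivalences
\begin{gather*}
\cell(h)\simeq V\otimes\Sigma^{1,0}\one,\qquad\cell(h^{\vee})\simeq V^{*}\otimes\Sigma^{-1,-1}\one,\\
\cell(h^{\vee}\otimes h')\simeq(\Lambda\otimes\one)\oplus(Q\otimes\Sigma^{0,-1}\one).
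\end{gather*}
In each case the counit $\cell(Y)\to Y$ realizes to an equivalence.
\end{prop}

\begin{proof}
In each case $H_{*,*}Y$ is concentrated in a single degree $a$, and in this degree it agrees with $\pi_{*,*}Y$ by Proposition~\ref{prop:hurewicz}. Bases of $V$, $V^{*}$, $\Lambda$ and $Q$ therefore define a map from the stated sum of spheres to $Y$. By construction, it realizes to a homology isomorphism of bounded below spectra, and so to an equivalence.

By Lemma~\ref{lem:homology}, the groups $H_{a,b}$ of the source and the target embed in the homology of $\Rea Y$ with the same image. The cofibre is thus a finite object with $H_{*,*}=0$. It has no bigraded homotopy by Proposition~\ref{prop:hurewicz}.
\end{proof}

\begin{cor}\label{cor:maps}
If $C,C'$ have genus $g,g'$ and $\rho$ is the rank of $\Hom(J,J')$, then
\[
[\Sigma^{a,b}h,h']\cong(\pi_{a,b}\one)^{\oplus\rho}\oplus(\pi_{a,b+1}\one)^{\oplus(4gg'-\rho)}.
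\]
Moreover, realization identifies the ring $[h,h]$ with $\End(J)\otimes\Zl\subseteq\End(V)$.
\end{cor}

\begin{proof}
We have $[\Sigma^{a,b}h,h']=\pi_{a,b}\cell(h^{\vee}\otimes h')$, which gives the first claim. For the second, $[h,h]=H_{0,0}(h^{\vee}\otimes h)$ by Proposition~\ref{prop:hurewicz}, and Lemma~\ref{lem:homology} applies.
\end{proof}

\section{Synthetic realization}\label{sec:realization}

In this section we construct the functor $F$. It is convenient to define it on the whole tensor subcategory generated by curves, where it is symmetric monoidal.

\subsection{A site of pure motivic spectra}

Throughout this subsection we work in $\SHe$.

\begin{defin}
Let $\cP$ be the smallest full subcategory closed under extensions and tensor products which contains $0$, $T$, $T^{-1}$ and the spectra $h(C)$, $h(C)^{\vee}$ for all curves $C$. Let $\cP^{0}\subseteq\cP$ be defined in the same way using only $0$, $T$ and $T^{-1}$. Let $\cT$ be the localizing subcategory generated by $\cP$.
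\end{defin}

Both $\cP$ and $\cP^{0}$ consist of compact dualizable objects and are closed under duals.

\begin{lemma}\label{lem:vanishing}
If $P,P'\in\cP$ and $i<0$, then $\pi_{i}\map(P,\MGL\otimes P')=0$.
\end{lemma}

\begin{proof}
By duality we may take $P=\one$. By the long exact sequence, we may take $P'$ to be a tensor product of generators. Then $\MGL\otimes P'$ is a summand of $\MGL\otimes T^{n}\otimes X_{+}$, where $X$ is a product of curves. The claim follows because $\MGL_{a,b}(X)[1/e]=0$ for $a<2b$ whenever $X$ is smooth and proper \cite[Proposition 3.6(2)]{BKWX}.
\end{proof}

Call a map in $\cP$ a \emph{covering} if its fibre lies in $\cP$. Since $\cP$ is closed under extensions and tensor products, coverings are closed under composition, pullback and tensoring with objects of $\cP$. Thus $\cP$ is an excellent $\infty$-site in the sense of \cite[2.24]{Pst}. By \cite[2.8]{Pst}, its spherical sheaves of spectra are the functors $\cP^{op}\to\Sp$ which take cofibre sequences with all terms in $\cP$ to fibre sequences.

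Write $\MGL=\varinjlim N_{n}$ as the usual colimit of Thom spectra over Grassmannians. The Schubert cells show that $N_{n}$ and the cofibre of the bottom cell $\one\to N_{n}$ lie in $\cP^{0}$. Hence $N_{n}^{\vee}\otimes P\to P$ is a covering for any $P\in\cP$, and its fibre lies in $\cP^{0}$ if $P$ does.

\begin{prop}\label{prop:universal}
Let $\cM$ be a stable, presentably symmetric monoidal $\infty$-category. Any symmetric monoidal functor $\cP\to\cM$ which preserves cofibre sequences with all terms in $\cP$ extends uniquely to a cocontinuous symmetric monoidal functor $\cT\to\cM$.
\end{prop}

\begin{proof}
The $\infty$-category $Sh^{\Sp}_{\Sigma}(\cP)$ of spherical sheaves has this universal property \cite[2.8, 2.30, 2.31]{Pst}. It suffices to show that the resulting functor $Sh^{\Sp}_{\Sigma}(\cP)\to\cT$ is an equivalence.

Let $P'\in\cP$. For $i<0$, Lemma~\ref{lem:vanishing} gives
\[
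\varinjlim_{n}\pi_{i}\map(N_{n}^{\vee}\otimes P,P')=\pi_{i}\map(P,\MGL\otimes P')=0 .
\]
Every class of negative degree therefore dies on a covering, so the sheaf $\map(-,P')$ is connective. By \cite[2.19]{Pst}, it is the sheaf of spectra associated to the representable sheaf of $P'$. Consequently our functor is an equivalence on mapping spectra between representables. These are compact generators \cite[2.9]{Pst}, and they are taken to compact generators of $\cT$.
\end{proof}

\subsection{Construction of the functor}

Say that an $\ell$-complete spectrum $Y$ is \emph{projective} if it is bounded below and $H_{*}(Y;\Zl)$ is finite free. Say that a cofibre sequence of projective spectra is \emph{exact} if it is short exact on homology. We write $\hnu Y\in\Syn$ for the completion of the synthetic analogue $\nu Y$.

\begin{lemma}\label{lem:nu}
On projective spectra, $\hnu$ is symmetric monoidal and takes exact sequences to cofibre sequences. Moreover, $\hnu Y/\ell\simeq\nu(Y/\ell)$, and $\hnu$ takes the completed $n$-sphere to $S^{n,n}$.
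\end{lemma}

\begin{proof}
By the Hurewicz theorem, a projective $Y$ is built from finitely many completed spheres by exact sequences. The completed sphere is the Moore spectrum of $\Zl$. The Atiyah--Hirzebruch spectral sequence for the uncompleted homology $\MU_{*}Y$ is torsion-free, and so collapses. Hence $\MU_{*}Y$ is finite free over $\MU_{*}\otimes\Zl$, and $H_{*}(Y;\Zl)=\Z\otimes_{\MU_{*}}\MU_{*}Y$. By the graded Nakayama lemma, exact sequences are short exact on $\MU_{*}$.

Now $\nu$ preserves cofibre sequences which are short exact on $\MU_{*}$ \cite[4.23]{Pst}. This applies to exact sequences and to $Y\xrightarrow{\ell}Y\to Y/\ell$. The second case identifies $\hnu Y/\ell$, and shows that $\hnu$ takes the completion map of a sphere to an equivalence.

Finally, $\hnu$ is lax symmetric monoidal \cite[4.4]{Pst}. Its structure maps are equivalences for spheres, and hence in general by induction on cells in each variable.
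\end{proof}

\begin{prop}\label{prop:F}
Let $\cT^{\wedge}\subseteq\SH$ be the localizing subcategory generated by the completions of objects of $\cP$. There is a cocontinuous symmetric monoidal functor $F\colon\cT^{\wedge}\to\Syn$ such that $F(P)\simeq\hnu\Rea(P)$ for $P\in\cP$. Its composite with the completed $\tau$-inversion is $\Rea$.
\end{prop}

\begin{proof}
Let $P'\to P\to P''$ be a cofibre sequence in $\cP$. By Lemma~\ref{lem:vanishing}, its boundary map becomes null after composing with $\Sigma P'\to\MGL\otimes\Sigma P'$. The unit of $H$ factors through $\MGL$, so the boundary map is null after tensoring with $H$. By (R2), the realization of the sequence is short exact on homology.

The generators of $\cP$ realize to sums of spheres. It follows that every object of $\cP$ realizes to a projective spectrum, and every cofibre sequence in $\cP$ to an exact one. By Lemma~\ref{lem:nu} and Proposition~\ref{prop:universal}, $\hnu\circ\Rea$ extends to $\cT$. As $\Syn$ is $\ell$-complete, the extension factors through the completion $\cT^{\wedge}$. The last claim holds on $\cP$ by \cite[4.40]{Pst}, and so in general by uniqueness.
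\end{proof}

In particular, we have
\begin{equation}\label{eq:values}
F(\Sigma^{a,b}\one)\simeq S^{a,2b},\qquad F(h)\simeq V\otimes S^{1,1},\qquad F(h^{\vee})\simeq V^{*}\otimes S^{-1,-1}.
\end{equation}
The $\tau$-inversion identifies $\pi_{0,w}S^{0,0}$ with $\Zl$ for $w\leq0$ \cite[4.58]{Pst}. Thus $F(\theta)$ is a unit multiple of $\tau^{2}$.

\subsection{The cellular case}

The equivalence \eqref{eq:old} is known, but we need to know that it is induced by $F$.

\begin{prop}\label{prop:cellular}
The functor $F$ restricts to an equivalence $\SH^{\cell}\simeq\Syn^{ev}$.
\end{prop}

\begin{proof}
We first claim that for $P\in\cP^{0}$, the cofibre of
\begin{equation}\label{eq:comparison}
\map(P,\one/\ell)\to\map(\Rea P,S^{0}/\ell)
\end{equation}
has homotopy only in degrees $\leq-2$. We may take $P=T^{n}$. Replace $\one/\ell$ by $\Sigma^{a,j}H\Fl$ with $a\leq2j$. If $n\leq j$, the corresponding map is an equivalence by (R3). If $n>j$, its source vanishes and its target lies in degree $a-2n\leq-2$. By (S1), the claim therefore holds with $\cofib(I_{m}\to\one)/\ell$ in place of $\one/\ell$. We pass to the limit over $m$, using Lemma~\ref{lem:convergence} for the source and (S2) for the target.

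Now put
\[
Z(P)=\cofib\big(\map(P,\one/\ell)\to\map(FP,S^{0,0}/\ell)\big).
\]
We have $S^{0,0}/\ell\simeq\nu(S^{0}/\ell)$. By \cite[4.58]{Pst}, the second spectrum agrees with the target of \eqref{eq:comparison} in non-negative degrees. Hence the map defining $Z(P)$ is an isomorphism on $\pi_{i}$ for $i\geq0$, and $\pi_{i}Z(P)=0$ for $i>0$.

Replace $P$ by $N_{n}^{\vee}\otimes P$ and take the colimit over $n$. By (R2), Lemma~\ref{lem:nu} and the fact that $\nu$ preserves filtered colimits, the two spectra become
\[
\map(P,\MGL/\ell)\qquad\text{and}\qquad\map(FP,\nu(\MU/\ell)).
\]
The first is connective by Lemma~\ref{lem:vanishing}. The second is connective because $FP$ is an extension of spheres $S^{2m,2m}$, and $\pi_{t,w}\nu(\MU/\ell)=0$ for $t<w$ \cite[4.60]{Pst}. Therefore $\varinjlim_{n}Z(N_{n}^{\vee}\otimes P)=0$.

Suppose that $\pi_{i+1}Z$ vanishes on all of $\cP^{0}$. The fibre of $N_{n}^{\vee}\otimes P\to P$ lies in $\cP^{0}$, so the map $\pi_{i}Z(P)\to\pi_{i}Z(N_{n}^{\vee}\otimes P)$ is injective. Passing to the colimit gives $\pi_{i}Z(P)=0$. By descending induction, $Z=0$.

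It follows that $F$ is an equivalence on mapping spectra between the compact generators $T^{n}/\ell$. It takes them to the compact generators $S^{2n,2n}/\ell$ of $\Syn^{ev}$, which ends the proof.
\end{proof}

From now on we identify $\SH^{\cell}$ with $\Syn^{ev}$ and denote both by $\cE$. The $\infty$-categories $\SH_{C}$ and $\Syn$ are modules over $\cE$, and $F\colon\SH_{C}\to\Syn$ is $\cE$-linear.

\section{A topological model for the motivic category of curves}\label{sec:model}

In this section we prove Theorem~\ref{intro:main}. Both $\SH_{C}$ and $\Syn$ are glued from $\cE$ and its orthogonal complement. We first show that $F$ respects the gluing, and then identify the two complements. We fix a curve $C$ and keep the notation $h$, $V$ and $R=\End(J)\otimes\Zl$.

\subsection{Gluing along the cellular category}

By \cite[4.56]{Pst}, we have
\begin{equation}\label{eq:ctau}
\pi_{t,w}C\tau\cong\Ext^{w-t,w}_{\MU_{*}\MU}(\MU_{*},\MU_{*})\otimes\Zl .
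\end{equation}
This vanishes when $w$ is odd or negative. For $w=0$ it is $\Zl$, concentrated in degree $t=0$. In particular, if $w$ is odd then $C\tau\otimes S^{t,w}$ has no homotopy in even weights, so that
\begin{equation}\label{eq:cellodd}
\cell(S^{t,w})\simeq S^{t,w-1}\qquad(w\text{ odd}),
\end{equation}
with counit $\tau$.

\begin{lemma}\label{lem:mixed}
Let $X\in\SH_{C}$ and $Y\in\cE$. The natural maps
\[
F(\cell X)\to\cell(FX)\qquad\text{and}\qquad\map(X,Y)\to\map(FX,FY)
\]
are equivalences.
\end{lemma}

\begin{proof}
Consider the first map for $X=h$. By Proposition~\ref{prop:cell}, \eqref{eq:values} and \eqref{eq:cellodd}, it is a self-map of $V\otimes S^{1,0}$, and so a matrix over $\pi_{0,0}S^{0,0}=\Zl$. After inverting $\tau$ it becomes the realization of the counit $\cell(h)\to h$, which is an equivalence. The matrix is therefore invertible. The same argument, with $V^{*}\otimes S^{-1,-2}$, shows that $F(\cell h^{\vee})\to\cell(Fh^{\vee})$ is an equivalence.

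The first map is clearly an equivalence for cellular $X$. Both of its sides preserve colimits and commute with tensoring by spheres, so it is an equivalence for all $X\in\SH_{C}$.

For the second map, it suffices to treat $X=\Sigma^{a,b}\one$ and $X=\Sigma^{a,b}h$. The first case is Proposition~\ref{prop:cellular}. In the second, the projection formula rewrites the map as
\[
\map(\Sigma^{a,b}\one,\cell(h^{\vee})\otimes Y)\to\map(S^{a,2b},\cell(Fh^{\vee})\otimes FY).
\]
This is an equivalence by the first paragraph and Proposition~\ref{prop:cellular}.
\end{proof}

Let $\SH_{C}'\subseteq\SH_{C}$ and $\Syn'\subseteq\Syn$ be the kernels of $\cell$. They are localizing subcategories and $\cE$-submodules. In both cases the inclusion has a left adjoint $L$, given by $LX=\cofib(\cell X\to X)$. By Lemma~\ref{lem:mixed}, $F$ commutes with $L$.

\begin{prop}\label{prop:gluing}
The following square is a pullback.
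\[
\begin{tikzcd}
\SH_{C}\arrow[r,"F"]\arrow[d,"L"'] & \Syn\arrow[d,"L"]\\
\SH_{C}'\arrow[r,"F"] & \Syn'
\end{tikzcd}
\]
\end{prop}

\begin{proof}
For $X,Y\in\SH_{C}$, the fibre of $\map(X,Y)\to\map(LX,LY)\simeq\map(X,LY)$ is $\map(X,\cell Y)$. The same holds in $\Syn$. By Lemma~\ref{lem:mixed}, $F$ induces an equivalence between these fibres. Hence the functor from $\SH_{C}$ to the pullback is fully faithful.

An object of the pullback consists of $X'\in\SH_{C}'$, $Z\in\Syn$ and an equivalence $FX'\simeq LZ$. Write $\cell Z\simeq FY$ with $Y$ cellular. Then $Z$ is the fibre of a map $FX'\to\Sigma FY$, and this map lifts to $X'\to\Sigma Y$ by Lemma~\ref{lem:mixed}. The fibre $X$ of the lift has $\cell X\simeq Y$ and $LX\simeq X'$, and it maps to the given object.
\end{proof}

\subsection{The orthogonal complements}

Let $O\in\cE$ be the cofibre of $\theta\colon\Sigma^{0,-1}\one\to\one$, or equivalently of $\tau^{2}$. By \eqref{eq:cellodd}, we have $O\simeq\cell(C\tau)$. In particular, $O$ is a commutative algebra in $\cE$. The next lemma shows that multiplicative structures on sums of copies of $O$ involve no higher coherences.

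\begin{lemma}\label{lem:rigid}
The lax symmetric monoidal functor $\pi_{0,0}$ identifies the full suboperad of $\cE$ spanned by the finite sums of copies of $O$ with the operad of finite free $\Zl$-modules. Hence algebras and bimodules whose underlying objects are such sums are determined by the rings and bimodules obtained by applying $\pi_{0,0}$.
\end{lemma}

\begin{proof}
The cofibre of $\one\to O^{\otimes n}$ is built from finitely many spheres of negative weight. By \eqref{eq:ctau}, it admits no non-zero maps to any suspension of $O$. Hence $\map(O^{\otimes n},O)\simeq\map(\one,O)$ for all $n\geq0$, and this spectrum is $\Zl$ in degree zero. The spaces of multimorphisms are therefore discrete, and $\pi_{0,0}$ identifies them with the sets of multilinear maps.
\end{proof}

We use the following form of Morita theory. Let $\cM$ be a presentable $\cE$-module, and write $\uHom$ for its $\cE$-valued mapping objects. Let $G\in\cM$ be such that $\uHom(G,-)$ is conservative and preserves colimits. This functor is then $\cE$-linear, since $\cE$ is generated by invertible objects. By \cite[4.8.5.8]{HA}, it identifies $\cM$ with right modules over $\uEnd(G)$ in $\cE$. By \cite[4.8.4.1]{HA}, a cocontinuous $\cE$-linear functor out of $\cM$ is determined by the image of $G$ as a left $\uEnd(G)$-module.

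For example, the unit of $\St$ satisfies these conditions, and its endomorphism algebra is $\cell(C\tau)$. Thus $\St\simeq\Mod_{O}(\cE)$, and $\Mod_{R}(\St)$ is the $\infty$-category of right modules over $R\otimes O$ in $\cE$.

\begin{lemma}\label{lem:q}
We have $q\simeq q\circ L$, and $q$ restricts to an equivalence $\Syn'\simeq\St$.
\end{lemma}

\begin{proof}
The functor $q$ is cocontinuous and $\cE$-linear. It kills $\cE$, which gives the first claim, and it takes $S^{1,1}$ to the unit.

Let $U=LS^{1,1}$, so that $U\simeq C\tau\otimes S^{1,1}$ by \eqref{eq:cellodd}. On $\Syn'$ we have $\uHom(U,-)\simeq\cell(S^{-1,-1}\otimes-)$. This functor preserves colimits, and it is conservative because the spheres generate $\Syn$. Thus $\Syn'$ consists of the modules over $\uEnd(U)\simeq\cell(C\tau)\simeq O$. The map $O\to O$ of endomorphism algebras induced by $q$ is unital, so it is an equivalence by Lemma~\ref{lem:rigid}.
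\end{proof}

\begin{prop}\label{prop:quotient}
There is an equivalence $\SH_{C}'\simeq\Mod_{R}(\St)$ which takes $Lh$ to the free module of rank one, and under which $qF$ becomes $-\otimes_{R}V$.
\end{prop}

\begin{proof}
On $\SH_{C}'$ we have $\uHom(Lh,-)\simeq\cell(h^{\vee}\otimes-)$. This functor preserves colimits, and it is conservative because $\SH_{C}$ is generated by the spheres and the $\Sigma^{a,b}h$. Hence $\SH_{C}'$ consists of the right modules over $B=\uEnd(Lh)$.

By the projection formula, $B\simeq\cell(h^{\vee}\otimes Lh)$ is the cofibre of the K\"unneth map
\[
\cell(h^{\vee})\otimes\cell(h)\to\cell(h^{\vee}\otimes h).
\]
Write $\End(V)=R\oplus Q$. By Proposition~\ref{prop:cell}, this map has the form
\[
(R\oplus Q)\otimes\Sigma^{0,-1}\one\to(R\otimes\one)\oplus(Q\otimes\Sigma^{0,-1}\one),
\]
and it realizes to an equivalence. After composing with an automorphism of the source, we may assume that it realizes to the identity. Its matrix entries lie in $\pi_{0,-1}\one$ and $\pi_{0,0}\one$, and so are determined by their realizations. The map is therefore $\theta\oplus\mathrm{id}$, and $B\simeq R\otimes O$ as an object of $\cE$.

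Since $\pi_{0,1}\one=0$, this also shows that $\cell(h^{\vee}\otimes h)\to B$ is an isomorphism on $\pi_{0,0}$. The map on $\pi_{0,0}$ is the ring homomorphism $[h,h]\to[Lh,Lh]$ induced by $L$, and its source is the ring $R$ by Corollary~\ref{cor:maps}. By Lemma~\ref{lem:rigid}, $B\simeq R\otimes O$ as an algebra. This gives the required equivalence.

The functor $qF$ is determined by the left $B$-module $qF(Lh)$ in $\St\simeq\Mod_{O}(\cE)$, that is, by a $(B,O)$-bimodule in $\cE$. By \eqref{eq:values} and Lemma~\ref{lem:q}, its underlying object is $V\otimes O$. The action of $R=[h,h]$ on $\pi_{0,0}(V\otimes O)=V$ is given by the ring homomorphism $[h,h]\to[Fh,Fh]=\End(V)$. As $F$ lifts the realization, this is the usual action on the Tate module. Lemma~\ref{lem:rigid} now identifies the bimodule, and so the functor.
\end{proof}

\begin{thm}\label{thm:main}
The functors $F$ and $L$ induce an equivalence
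\[
\SH_{C}\simeq\Mod_{R}(\St)\times_{\St}\Syn,
\]
where the pullback is taken along $-\otimes_{R}V$ and $q$.
\end{thm}

\begin{proof}
Combine Proposition~\ref{prop:gluing}, Lemma~\ref{lem:q} and Proposition~\ref{prop:quotient}.
\end{proof}

\begin{rem}
Lemma~\ref{lem:mixed} and Proposition~\ref{prop:gluing} hold, with the same proofs, for the localizing subcategory generated by the spheres and all curves together. The lower left corner is then the filtered colimit, in presentable $\infty$-categories, of the $\SH_{C}'\simeq\Mod_{R}(\St)$ along inclusions of components.
\end{rem}

\section{Synthetic spectra of odd weight}\label{sec:odd}

In this section we show that the whole of $\Syn$ is a tensor subcategory of $\SH$ in positive characteristic, and that this fails in characteristic zero.

\subsection{Supersingular curves}

Suppose that $k$ has positive characteristic. Supersingular elliptic curves exist over $k$, and their endomorphism rings have rank four. An abelian variety of dimension $g$ is \emph{supersingular} if it is isogenous to a power of such a curve, in which case its endomorphism ring has rank $4g^{2}$. If $J$ is supersingular, then $R$ is a summand of $\End(V)$ of full rank, so that $R=\End(V)$.

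We fix a supersingular elliptic curve $E$ and put $h=h(E)$. The proof of the next lemma is a mod $\ell$ variant of the description of the motive of an abelian variety as an exterior algebra \cite{Kun}.

\begin{lemma}\label{lem:square}
There is an equivalence $h\otimes h\simeq T^{\oplus4}$ in $\SH$.
\end{lemma}

\begin{proof}
We first work in the homotopy category of $H\Fl$-modules, and write $\overline{X}=H\Fl\otimes X$. The object $M=\overline{E_{+}}$ is a commutative and cocommutative Hopf algebra. Such Hopf algebras form an idempotent complete additive category, in which maps are added by convolution and the direct sum is the tensor product. The ring $\End(E)$ acts on $M$ in this category.

The ring of all module endomorphisms of $M$ is $\Pic(E\times E)/\ell$. By (R3), it acts faithfully on $H_{*}(E;\Fl)$, which is the exterior algebra on $V/\ell$. Hence the action of $\End(E)$ on $M$ factors through $\End(E)/\ell\cong\End(V/\ell)$, the ring of $2\times2$ matrices over $\Fl$. The matrix units give an isomorphism $M\cong A\otimes A$, where $A$ is the image of an idempotent matrix of rank one.

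Splitting off the unit, we write $A=\overline{\one}\oplus K$. The \'etale homology of $K$ is one-dimensional and lies in degree one. We now have two decompositions
\[
\overline{\one}\oplus(K\oplus K)\oplus K^{\otimes2}\cong M\cong\overline{\one}\oplus\overline{h}\oplus\overline{T}.
\]
In both, the three projectors act on homology as the projections onto degrees $0$, $1$ and $2$. By faithfulness they coincide, so that $\overline{h}\cong K^{\oplus2}$ and $K^{\otimes2}\cong\overline{T}$. Thus $Y=T^{-1}\otimes h\otimes h$ satisfies $\overline{Y}\cong\overline{\one}^{\oplus4}$.

We now lift this isomorphism to $\SH$. By \eqref{eq:duality} and Lemma~\ref{lem:homology}, $H_{a,*}Y=0$ for $a\neq0$. By Proposition~\ref{prop:hurewicz}, the map $\pi_{0,0}Y\to\pi_{0,0}\overline{Y}$ is surjective. There is therefore a map $\one^{\oplus4}\to Y$ whose cofibre $D$ has $\overline{D}=0$, and hence $H\otimes D=0$. The object $D^{\vee}\otimes D$ is finite, so Proposition~\ref{prop:hurewicz} gives $[D,D]=\pi_{0,0}(D^{\vee}\otimes D)=0$. Thus $D=0$.
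\end{proof}

\begin{thm}\label{thm:ss}
The subcategory $\SH_{E}$ is closed under tensor products, and $F$ restricts to a symmetric monoidal equivalence $\SH_{E}\simeq\Syn$. Moreover, $\SH_{E}$ contains $X_{+}$ for every product $X$ of curves with supersingular Jacobians.
\end{thm}

\begin{proof}
Let $C$ be any curve whose Jacobian is supersingular and non-zero. Then $R=\End(V)$ is a matrix algebra, and $-\otimes_{R}V$ is an equivalence. By Theorem~\ref{thm:main}, so is $F\colon\SH_{C}\to\Syn$.

By Lemma~\ref{lem:square}, $\SH_{E}$ is closed under tensor products. The restriction of $F$ to it is symmetric monoidal by Proposition~\ref{prop:F}. If $C$ has supersingular Jacobian, then $F$ is an equivalence on both $\SH_{E}$ and $\SH_{E\sqcup C}$. These two subcategories are therefore equal, which gives the last claim.
\end{proof}

\subsection{Characteristic zero}

\begin{thm}\label{thm:noroot}
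If $k$ has characteristic zero, there is no $X\in\SH$ with $X\otimes X\simeq T$.
\end{thm}

\begin{proof}
Suppose that there is. Then $H\Fl\otimes X$ is an invertible, and hence compact, $H\Fl$-module. Compact $H\Fl$-modules are the geometric motives with $\Fl$-coefficients \cite{RO}, and their Grothendieck ring is that of Chow motives with $\Fl$-coefficients \cite[5.3.1, \S6.5]{Bon}. The class of the Tate motive is therefore a square in the latter ring. This relation involves finitely many varieties and cycles, so it holds over a finitely generated subfield of $k$, and hence over $\CC$.

Let $\cH$ be the additive monoidal category of finite sums of torsion-free pure integral Hodge structures. Let $\cH_{\Fl}$ and $\cH_{\Zl}$ be obtained by tensoring the groups of morphisms with $\Fl$ and $\Zl$, and then splitting idempotents. Integral homology modulo torsion defines a monoidal functor from complex Chow motives with $\Fl$-coefficients to $\cH_{\Fl}$.

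The groups of morphisms in $\cH$ are finitely generated, so idempotents and isomorphisms lift from $\cH_{\Fl}$ to $\cH_{\Zl}$. Thus reduction is an isomorphism of rings $K_{0}(\cH_{\Zl})\cong K_{0}(\cH_{\Fl})$. An embedding $\Zl\hookrightarrow\CC$ gives a monoidal functor from $\cH_{\Zl}$ to bigraded complex vector spaces. Taking dimensions, we obtain a ring homomorphism to $\Z[u^{\pm1},v^{\pm1}]$ which sends the Tate motive to $(uv)^{-1}$. This element is not a square, a contradiction.
\end{proof}

\section{Surfaces}\label{sec:surfaces}

In this final section we show that Theorem~\ref{intro:main} does not extend to dimension two. The obstruction is a failure of finiteness.

The groups $\pi_{t,w}(C\tau/\ell)$ are finite by \eqref{eq:ctau}. The groups $\pi_{t,w}(S^{0,0}/\ell)$ are finite for $t\geq w$, where they agree with those of the Moore spectrum \cite[4.58]{Pst}. They are then finite in general, by the long exact sequence of $\tau$. Hence the group of maps between any two compact objects is finite in $\Syn$, in $\St$, and in $\Mod_{R}(\St)$ for every finite free $\Zl$-algebra $R$. The same then holds in any pullback as in Theorem~\ref{intro:main} whose functors preserve compact objects.

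\begin{thm}\label{thm:surfaces}
Let $k=\CC$, and let $E_{1},E_{2},E_{3}$ be very general elliptic curves. For some $a,b$, the group
\[
[\Sigma^{a,b}(E_{3})_{+},(E_{1}\times E_{2})_{+}/\ell]
\]
is infinite. Hence, for the surface $S=(E_{1}\times E_{2})\sqcup(E_{3}\times\mathbb{P}^{1})$, the localizing subcategory generated by the $\Sigma^{a,b}S_{+}$ has an infinite group of maps between two compact objects.
\end{thm}

\begin{proof}
Put $X=E_{1}\times E_{2}\times E_{3}$ and $Y=X_{+}/\ell$. By duality,
\[
H_{a,b}Y=H^{6-a}(X,\Fl(3-b)).
\]
This vanishes for $a<0$: for $b\leq0$ by (R3), and for $b>0$ because the degree exceeds twice the weight. The group $H_{2,1}Y=\CH^{2}(X)/\ell$ is infinite for every $\ell$, by a theorem of Diaz \cite[Theorem 1.1]{Dia}.

Let $m$ be least such that $H_{m,b}Y$ is infinite for some $b$. By (S1), the groups $\pi_{a,b}(s_{n}\otimes Y)$ with $n\geq1$ are finite for $a\leq m$, and they vanish for $n>a$. As in the proof of Proposition~\ref{prop:hurewicz}, it follows that $\pi_{m-1,b}(I_{1}\otimes Y)$ is finite. So $\pi_{m,b}Y\to H_{m,b}Y$ has finite cokernel, and $\pi_{m,b}Y$ is infinite for some $b$.

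The tangent bundle of $E_{3}$ is trivial, so $(E_{3})_{+}\simeq T\otimes(E_{3})_{+}^{\vee}$. Hence
\[
\pi_{m,b}Y\cong[\Sigma^{m-2,b-1}(E_{3})_{+},(E_{1}\times E_{2})_{+}/\ell].
\]
For the last claim, write $A$ for the source and $A'$ for the target in this formula. Both $A/\ell$ and $A'$ are compact objects of the subcategory generated by $S$. The image of $[A/\ell,A']\to[A,A']$ is the $\ell$-torsion subgroup. This subgroup is infinite, because $[A,A']$ is infinite and killed by $\ell^{2}$.
\end{proof}

\end{document}
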